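\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\sq}{\square}
\newcommand{\es}{\emptyset}
\newcommand{\sh}{{\textstyle \frac12}}
\newcommand{\mc}[2]{\left[#1\to #2\right]}
\newcommand{\F}[4]
  {\mathbf{F}\left(\begin{matrix} #1 \,,\, #2 \\ #3 \end{matrix}\, ;
   #4 \right)}

\newtheorem{Theorem}{Theorem}

\begin{document}

\title{Finite matrices and $z$-measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The $z$-measures on partitions come from the work of S.~Kerov,
G.~Olshanski, and A.~Vershik on the infinite symmetric group
\cite{KOV}. By a theorem of A.~Borodin and G.~Olshanski \cite{BO1},
their correlation functions are minors of the hypergeometric kernel.
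We give a short proof of this theorem, in the form of Theorems 1--3
of A.~Okounkov's paper \cite{O1}, for all complex $z,z'$ and all
$\xi\in[0,1)$. The determinantal formula will be deduced from
the hook formula and the Cauchy--Binet formula.

\subsection{}

Several proofs are known. The original one inverts an infinite matrix
by means of hypergeometric identities; a discrete
Riemann--Hilbert problem can be used instead \cite{B}. The proof in
\cite{O1} needs the infinite wedge space, an identity in the group
$SL(2)$ transported to that space, and Wick's theorem. One can also
treat all Schur measures first, either with fermions \cite{O2} or by
inverting a Gram matrix \cite{J1,R,BR}, and then reduce a double
contour integral to hypergeometric functions \cite{BOk}. The proof in
\cite{BOS} rests on Frobenius--Schur functions and their Giambelli
formula, and the one in \cite{BO2} on Meixner polynomials and
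continuation from integer values of $z$.

Our observation is that these tools become unnecessary once
the weight of a partition $\la$ is expanded in powers of
$\xi/(\xi-1)$. The expansion is a sum over diagrams $\mu\supset\la$.
The part of it in which $\mu$ fits into an $N\times N$ square is
\emph{exactly} a minor of a $2N\times 2N$ matrix $g$ times the
transposed minor of $g^{-1}$. So the Gram matrix, whose inversion is
the hard step of the linear algebra proofs, is here the identity
matrix for every $N$. The determinantal formula and the
normalization of the measure then follow together from the single line
\eqref{CB}. Since $g$ is a product of two triangular exponentials, the
Gauss series appears by matrix multiplication, and no identities
between hypergeometric functions are used.

\subsection{}

The closest earlier work is \cite{O1}. We take from it the
matrix $G$ of which $g$ is a truncation, the commutator argument
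for Theorem \ref{t3}, and the idea of reaching the diagonal through
non-lattice values of the argument. An infinite wedge counterpart of
our factorization \eqref{key} is implicit there.

The identity \eqref{coh} and its proof by residues, which we include,
are Kerov's \cite{Ke}. Its consequence \eqref{alt} is an inverted form of
the formula for averages of Frobenius--Schur functions used in
\cite{BOS}; compare also \cite{BO3}. The device in \eqref{CB} is that
of C.~Tracy and H.~Widom \cite{TW}, and truncation modulo terms of high
degree is used in the same way in \cite{BR}.

\section{The $z$-measures as alternating sums}

\subsection{The measure and its correlation functions}

For diagrams $\la\subset\mu$, let $\dim\mu/\la$ be the number of ways
to grow $\mu$ from $\la$ one square at a time, and put
$$
d(\mu/\la)=\frac{\dim\mu/\la}{|\mu/\la|!}\,,\qquad
(z)_{\mu/\la}=\prod_{\sq\in\mu/\la}(z+c(\sq))\,.
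$$
Here $c(\sq)=j-i$ is the content of the square in row $i$ and column
$j$. We set $d(\mu/\la)=0$ if $\la\not\subset\mu$, write $\mu$
for $\mu/\es$, and use the symbol $(a)_k=a(a+1)\cdots(a+k-1)$.
If $\la$ has at most $N$ rows, the hook formula \cite{M} reads
\begin{equation}\label{hook}
d(\la)=\prod_{\sq\in\la}\frac1{h(\sq)}=
\frac{\prod_{i<j\le N}(a_i-a_j)}{\prod_{i\le N}(a_i+N-1)!}\,,
\qquad a_i=\la_i-i+1\,.
\end{equation}

The $z$-measure with parameters $z,z'\in\C$ and $\xi\in[0,1)$ is
the complex measure
$$
\M(\la)=(1-\xi)^{zz'}\,\xi^{|\la|}\,q_\la\,d(\la)^2\,,\qquad
q_\la=(z)_\la\,(z')_\la\,,
$$
on the set of all partitions. Its correlation functions are
\begin{equation}\label{rho}
\rho(X)=\sum_{\la:\ X\subset\fS(\la)}\M(\la)\,,\qquad
\fS(\la)=\{\la_i-i+\sh\}_{i\ge1}\,,
\end{equation}
where $X$ is a finite subset of $\Z+\sh$. Throughout the paper
$$
t=\sqrt\xi\,,\qquad \alpha=\frac{t}{\xi-1}\,,\qquad
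\zeta=\alpha t=\frac{\xi}{\xi-1}\,.
$$
Until Section \ref{sconv} we work with formal power series in $t$.

\subsection{Kerov's identity}

The only property of the numbers $q_\la$ that we need, besides their
product form, is the coherence relation
\begin{equation}\label{coh}
\sum_{\mu=\la+\sq}q_\mu\,d(\mu)=(zz'+|\la|)\,q_\la\,d(\la)\,.
\end{equation}
To prove it, take $N$ larger than the number of rows of $\la$ and let
$$
R_\la(u)=\frac1{u+N}\prod_{j=1}^N\frac{u+1-a_j}{u-a_j}\,.
$$
There is no pole at $-N$, because $a_N=1-N$. By \eqref{hook}, the
residue at $a_i$ is $d(\la+\sq)/d(\la)$ if a square can be added to
row $i$, and this square has content $a_i$. Otherwise
$a_{i-1}=a_i+1$ and the residue vanishes.

Now $R_\es=1/u$, and adding a square of content $c$ multiplies $R_\la$ by
$$
\frac{(u-c)^2}{(u-c)^2-1}=1+u^{-2}+O(u^{-3})\,.
$$
Hence $R_\la=u^{-1}+|\la|\,u^{-3}+O(u^{-4})$ at infinity. The residues
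of $(z+u)(z'+u)R_\la(u)$ therefore add up to $zz'+|\la|$, which gives
\eqref{coh}.

\subsection{Expansion in powers of $\zeta$}

Let $|\la|=n$. Applying \eqref{coh} $k$ times, we get
$$
\sum_{|\mu|=n+k}q_\mu\,d(\mu/\la)\,d(\mu)=
\frac{(zz'+n)_k}{k!}\;q_\la\,d(\la)\,.
$$
Multiply by $\zeta^{n+k}$ and sum over $k$. The binomial series on the
right equals $\zeta^n(1-\zeta)^{-zz'-n}=(-\xi)^n(1-\xi)^{zz'}$, and so
\begin{equation}\label{alt}
\M(\la)=(-1)^{|\la|}\,d(\la)\sum_{\mu\supset\la}
\zeta^{|\mu|}\,q_\mu\,d(\mu/\la)\,d(\mu)\,.
\end{equation}
The normalizing factor $(1-\xi)^{zz'}$ has been absorbed by the sum.

\section{Minors and correlation functions}

\subsection{The matrix $G$ and the Gauss function}

Define matrices $U$, $D$, $P$ by their action on basis vectors $v_x$,
$x\in\Z+\sh$:
$$
U\,v_x=(z+x+\sh)\,v_{x+1}\,,\qquad
D\,v_{x+1}=(z'+x+\sh)\,v_x\,,
$$
while $P$ fixes $v_x$ for $x<0$ and kills it for $x>0$. We write
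$A(y,x)$ for the coefficient of $v_y$ in $A\,v_x$. The matrices
$$
G=e^{\alpha U}e^{tD}\,,\qquad G^{-1}=e^{-tD}e^{-\alpha U}
$$
are power series in $t$ whose coefficients have finitely many nonzero
diagonals, so all products below make sense. In the notation of
\cite{O1}, their entries are
$$
\mc{i}{m}=G(m,i)\,,\qquad \mc{j}{m}^*=G^{-1}(j,m)\,.
$$

The matrix $e^{aU}$ is triangular, with
\begin{equation}\label{exp}
e^{aU}(x+k,x)=\frac{a^k}{k!}\,(z+x+\sh)_k\,,\qquad k\ge0\,,
\end{equation}
and $e^{aD}$ is its transpose with $z'$ in place of $z$. Multiplying
out, with intermediate index $m-k$ for $G$ and $j+k$ for $G^{-1}$,
we find term by term that
\begin{align}
\mc{i}{m}&=t^{i-m}\,\frac{\Gamma(z'+i+\sh)}{\Gamma(z'+m+\sh)}\,
\F{\sh-z-m}{\sh-z'-m}{i-m+1}{\zeta}\,,\label{F1}\\
\mc{j}{m}^*&=(-\alpha)^{j-m}\,\frac{\Gamma(z+j+\sh)}{\Gamma(z+m+\sh)}\,
\F{z+j+\sh}{z'+j+\sh}{j-m+1}{\zeta}\,,\label{F2}
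\end{align}
where
$$
\F{a}{b}{c}{\zeta}=\sum_{k\ge0}\frac{(a)_k\,(b)_k}{\Gamma(c+k)\,k!}\,\zeta^k
$$
is the Gauss function divided by $\Gamma(c)$. For $z'\in\Z$ in
\eqref{F1}, or $z\in\Z$ in \eqref{F2}, the formula is read as a limit.

\subsection{Minors}\label{smin}

Fix $N$, keep only the $2N$ rows and columns of $U$, $D$, $P$ with
$|x|<N$, and denote the resulting matrices by $U_N$, $D_N$, $P_N$. Put
$$
g=e^{\alpha U_N}e^{tD_N}\,.
$$
The $N$-element sets of indices are the sets
$\fS_N(\la)=\fS(\la)\cap(-N,N)$, where $\la$ lies in the square
$(N^N)$. Let $A_{\mu\la}$ be the minor of a matrix $A$ with rows
$\fS_N(\mu)$ and columns $\fS_N(\la)$, both in decreasing order. The
Cauchy--Binet formula says that
$$
(AB)_{\nu\la}=\sum_{\mu\subset(N^N)}A_{\nu\mu}\,B_{\mu\la}\,.
$$

In particular, the matrices of minors of $e^{aU_N}$ form a
one-parameter group. Its generator is found by differentiating a minor
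at $a=0$, column by column. It moves one point $x\in\fS_N(\la)$ to a
vacant site $x+1$, with weight $z+x+\sh$ and with no sign, as the order
of the points is kept. In other words, it adds to $\la$ a square $\sq$
with weight $z+c(\sq)$. Exponentiating, and transposing for $D_N$, we get
$$
\big(e^{aU_N}\big)_{\mu\la}=a^{|\mu/\la|}\,(z)_{\mu/\la}\,d(\mu/\la)\,,\quad
\big(e^{aD_N}\big)_{\la\mu}=a^{|\mu/\la|}\,(z')_{\mu/\la}\,d(\mu/\la)\,.
$$
By Cauchy--Binet again,
\begin{align*}
g_{\es\la}&=t^{|\la|}\,(z')_\la\,d(\la)\,,\\
(g^{-1})_{\la\es}&=\sum_{\la\subset\mu\subset(N^N)}
(-t)^{|\mu/\la|}\,(z')_{\mu/\la}\,d(\mu/\la)\cdot
(-\alpha)^{|\mu|}\,(z)_\mu\,d(\mu)\,.
\end{align*}
The product of these two minors is precisely the part of \eqref{alt}
with $\mu\subset(N^N)$. Any other $\mu$ has more than $N$ squares, whence
\begin{equation}\label{key}
\M(\la)\equiv g_{\es\la}\,(g^{-1})_{\la\es} \pmod{\xi^{N+1}}\,,
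\qquad \la\subset(N^N)\,.
\end{equation}

\subsection{Correlation functions}\label{scor}

Let $Y$ be the diagonal matrix with indeterminate entries $y_x$, $|x|<N$.
The Cauchy--Binet formula and the rule $\det(1+AB)=\det(1+BA)$ give
\begin{multline}\label{CB}
\sum_{\la\subset(N^N)} g_{\es\la}\,(g^{-1})_{\la\es}
\prod_{x\in\fS_N(\la)}(1+y_x)
=\big(1+gYg^{-1}\big)_{\es\es}\\
=\det\big(1+P_N\,gYg^{-1}\big)=\det\big(1+Yg^{-1}P_N\,g\big)\,.
\end{multline}
Take $N$ so large that $X\subset(-N,N)$ and extract the coefficient of
$\prod_{x\in X}y_x$. On the left it is $\rho(X)$ modulo $\xi^{N+1}$,
by \eqref{key}. On the right it is the principal minor of
$g^{-1}P_N\,g$ indexed by $X$.

Each factor $U$ or $D$ in $G^{-1}PG$ shifts the index by one and carries
a factor $t$. So the coefficient of $t^r$ in $(G^{-1}PG)(j,i)$ is not
affected by the truncation when $N>|i|+r$. Letting $N\to\infty$, we
arrive at

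\begin{Theorem}\label{t1}
For any $z,z'\in\C$ and any finite $X\subset\Z+\sh$, the identity
\begin{equation}\label{det}
\rho(X)=\det\big[K(i,j)\big]_{i,j\in X}\,,\qquad
K(i,j)=\big(G^{-1}PG\big)(j,i)\,,
\end{equation}
holds in $\C[[t]]$. In particular, $\sum_\la\M(\la)=\rho(\es)=1$.
\end{Theorem}

\subsection{Convergence}\label{sconv}

We now check that both sides of \eqref{det} converge for $|t|<1$.
The case $X=\es$, $z'=\bar z$ of Theorem \ref{t1} says that
$$
\sum_\la\xi^{|\la|}\,|(z)_\la|^2\,d(\la)^2=(1-\xi)^{-|z|^2}\,,
$$
so this series with nonnegative coefficients converges for $|\xi|<1$.
Since $2|q_\la|\le|(z)_\la|^2+|(z')_\la|^2$, the series \eqref{rho}
converges absolutely and locally uniformly in $|t|<1$ for all $z,z'$.

For the kernel, use \eqref{exp} and sum two binomial series:
\begin{align*}
\sum_m\mc{i}{m}\,u^{m-i}
&=\sum_{k\ge0}\binom{z'+i-\sh}{k}\Big(\frac tu\Big)^k
(1-\alpha u)^{k-z-i-\frac12}\\
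&=(1+tw)^{-z-i-\frac12}\Big(\frac{1+t/w}{1-\xi}\Big)^{z'+i-\frac12}\,,\\
\sum_m\mc{j}{m}^*u^{j-m}
&=\sum_{k\ge0}\binom{-z'-j-\sh}{k}\Big(\frac tu\Big)^k
(1-\alpha u)^{k+z+j-\frac12}\\
&=(1+tw)^{z+j-\frac12}\Big(\frac{1+t/w}{1-\xi}\Big)^{-z'-j-\frac12}\,,
\end{align*}
where $u=(1-\xi)w$. Both results are holomorphic for $|t|<|w|<1/|t|$.
Their Laurent coefficients in $w$ are $(1-\xi)^{m-i}\mc{i}{m}$ and
$(1-\xi)^{j-m}\mc{j}{m}^*$. These are therefore holomorphic in
$z,z'\in\C$, $|t|<1$, and by Cauchy's inequalities they decay
geometrically in $|m|$, locally uniformly in $(z,z',t)$. The factors
$(1-\xi)^{\pm m}$ cancel in their product, so the sum over $m$ which defines
$(G^{-1}PG)(j,i)$ converges locally uniformly as well. The two sides of
\eqref{det} are thus holomorphic in the disc and have the same Taylor
series. This proves

\begin{Theorem}\label{t2}
For all $z,z'\in\C$ and $\xi\in[0,1)$ we have
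$\rho(X)=\det[K(i,j)]_{i,j\in X}$, where $K$ is the sum of the
absolutely convergent series
\begin{equation}\label{ser}
K(i,j)=\sum_{m<0}\mc{i}{m}\,\mc{j}{m}^*\,.
\end{equation}
\end{Theorem}

\subsection{The hypergeometric kernel}

Summing the series \eqref{ser} brings the kernel to the form found by
Borodin and Olshanski, normalized as in \cite{O1}.

\begin{Theorem}\label{t3} For all $z,z'\in\C$ and $\xi\in[0,1)$,
\begin{equation}\label{CD}
K(i,j)=\frac{z't\,\mc{i}{\sh}\mc{j}{-\sh}^*-
\dfrac{zt}{(1-\xi)^2}\,\mc{i}{-\sh}\mc{j}{\sh}^*}{i-j}\,.
\end{equation}
On the diagonal the fraction means its limit as $i\to j$, with
$\mc{i}{\pm\sh}$ given by \eqref{F1}. If $z'\in\Z$ or $\xi=0$, when
\eqref{F1} is itself a limit, the limit in these parameters is taken last.
\end{Theorem}

Let $Q\,v_x=x\,v_x$. From $[Q,U]=U$, $[D,Q]=D$, and $[D,U]=2Q+z+z'$
we get
\begin{gather*}
e^{tD}Qe^{-tD}=Q+tD\,,\qquad e^{\alpha U}Qe^{-\alpha U}=Q-\alpha U\,,\\
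e^{\alpha U}De^{-\alpha U}=D-\alpha(2Q+z+z')+\alpha^2U\,.
\end{gather*}
Since $t\alpha^2-\alpha=t/(1-\xi)^2$, it follows that
$$
J=GQG^{-1}=tD+\frac{t}{(1-\xi)^2}\,U+\text{a diagonal matrix}\,.
$$
Hence all entries of $[P,J]$ vanish except $z't$ in position $(-\sh,\sh)$
and $-zt/(1-\xi)^2$ in position $(\sh,-\sh)$. The $(j,i)$ entry of
the identity
$$
\big[G^{-1}PG,\,Q\big]=G^{-1}\,[P,J]\,G
$$
now says that $(i-j)K(i,j)$ equals the numerator of \eqref{CD}. This
settles the case $i\ne j$.

For the diagonal we may assume that $z'\notin\Z$ and $\xi>0$, because
$K(j,j)$ is continuous in the parameters. Write \eqref{F1}, with a
complex variable $x$ in place of $i$, as
$$
\mc{x}{m}=t^{x-\frac12}\,\Gamma(z'+x+\sh)\,f_m(x)\,,\qquad m\le\sh\,.
$$
The function $\mathbf F$ is holomorphic for $a,b,c\in\C$ and
$\zeta\notin[1,\infty)$, see \cite[\S15.2]{N}, so $f_m$ is
holomorphic for $x\in\C$, $|t|<1$. It is divisible by $t^{\frac12-m}$,
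and each of its Taylor coefficients in $t$ is a rational function of $x$
divided by $\Gamma(x+\sh)$. We have just proved the identity of
power series in $t$
\begin{multline*}
(x-j)\sum_{m<0}f_m(x)\,\mc{j}{m}^*=\\
z't\,f_{1/2}(x)\,\mc{j}{-\sh}^*-
\frac{zt}{(1-\xi)^2}\,f_{-1/2}(x)\,\mc{j}{\sh}^*
\end{multline*}
for $x=\frac12,\frac32,\dots$. A rational function with infinitely many
zeros is zero, so the identity holds for all $x$. Thus its right-hand side
vanishes at $x=j$, and its derivative there has the same Taylor series in
$t$ as the holomorphic function $\sum_{m<0}f_m(j)\mc{j}{m}^*$, hence
equals it. Restoring the factor $t^{x-\frac12}\,\Gamma(z'+x+\sh)$, which is
continuous at $x=j$, we see that the limit in \eqref{CD} is $K(j,j)$.

\subsection{Analogs with other weights}

Sections \ref{smin} and \ref{scor} use no relation between $U$ and $D$.
Take any function $q$ on $\Z$ and set
$$
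q_\mu=\prod_{\sq\in\mu}q(c(\sq))\,,\qquad
U\,v_x=q(x+\sh)\,v_{x+1}\,,\qquad D\,v_{x+1}=v_x\,,
$$
with $\alpha=-t$ and $\zeta=-t^2$. Then Theorem \ref{t1} holds, with the
same proof, for the formal measure defined by the right-hand side of
\eqref{alt}. The quadratic $q(c)=(z+c)(z'+c)$ was needed in that theorem
only to sum \eqref{alt} in closed form.

For example, let $q=1$. The residues of $R_\la$ add up to $1$, so
\eqref{alt} becomes the poissonized Plancherel measure
$e^{-t^2}\,t^{2|\la|}\,d(\la)^2$. The entries of $G=e^{t(D-U)}$ are Bessel
functions, and \eqref{det} gives the discrete Bessel kernel
$\sum_{m<0}J_{i-m}(2t)\,J_{j-m}(2t)$ of \cite{BOO,J2}.

\end{document}
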